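\documentclass[12pt, prd, aps, nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\lp}{\left(}
\newcommand{\rp}{\right)}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\title{Supercooled electroweak phase transitions \\
without traces at future colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how weakly a single real scalar can couple to the Higgs and
still make the electroweak phase transition both strong and slow. For
the leading-order thermal potential of the singlet model we prove
closed-form upper and lower bounds on the two-field tunnel action. They
exhibit a limit in which the portal coupling $a_2$ goes to zero, the
strength $\alpha$ grows as $a_2^{-2}$, and the inverse duration
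$\beta/H$ stays finite. The nucleation temperature falls as
$\sqrt{a_2}$, and we show that this supercooling is necessary.

Including the running of the couplings, we give examples with a
GeV-scale singlet, $a_2=(0.3-2)\times10^{-4}$ and $\alpha>10^4$. Their
exotic Higgs branching ratios lie between $10^{-6}$ and
$5\times10^{-5}$, below the projected reach of a 100 TeV collider. The
small Higgs--singlet mixing is protected by a symmetry, but one mass
parameter has to be tuned.
\end{abstract}

\maketitle

\section{Introduction}

The nature of the electroweak phase transition is a central part of the
case for the colliders that will follow the LHC. It is therefore
important to know what could be concluded about the transition if these
machines found nothing beyond the Standard Model (SM).

Ashoorioon and Konstandin~\cite{AK} raised this question for the LHC.
In the real singlet extension of the SM they tuned the Higgs--singlet
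mixing to zero, closed the decay of the Higgs into singlets, and found
transitions with $\alpha=0.14-0.42$ and $\beta/H=8-121$. Their singlet
is hidden by kinematics, while its portal coupling is large,
$a_2\simeq0.5$. Later studies showed that a 100 TeV collider and a Higgs
factory can test much of the heavy-singlet parameter space even without
mixing~\cite{CMY,CKL}, and it has been argued that the new states
generically cannot couple too feebly to be seen~\cite{RM}. For light
singlets, ref.~\cite{KRS} derived a lower bound on $a_2$ proportional to
the squared singlet mass and concluded that exotic Higgs decays will
cover masses down to about 10 GeV. Masses below that of the $b$ quark
were left open.

It is known that a still lighter and feebly coupled scalar can give
$v/T>1$~\cite{DFKW,JJS,HW}. The closest work to ours is that of Harigaya
and Wang~\cite{HW}. They found that the gradient energy of such a scalar
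makes $\beta/H$ very large, so that gravitational wave production is
negligible ($h^2\Omega\sim10^{-20}$ at their viable benchmark). Strong
supercooling does not look like a way out, since for the polynomial
potentials studied in ref.~\cite{ELN} the transition fails to complete
if the plasma is much diluted. Slow supercooled transitions with a small
portal do occur in classically conformal models, but these rely on an
additional gauge sector~\cite{ISS}.

We show here that one real scalar with a renormalizable potential is
enough. The Higgs has to be almost massless in the false vacuum, as in
Witten's scenario for supercooling~\cite{Witten}. The barrier is then
thermal, and the same gradient energy that was an obstacle in
ref.~\cite{HW} delays nucleation until the temperature is of the order
of the singlet mass. At that point the transition is slow and completes.
In our examples $a_2$ is $2\times10^3$ to $2\times10^4$ times smaller
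than in ref.~\cite{AK}, and $\alpha$ is larger by more than four orders
of magnitude.

Sec.~\ref{sec_model} introduces the model and a parametrization adapted
to small $a_2$, and sec.~\ref{sec_probes} deals with its experimental
signals. Sec.~\ref{sec_PT} contains the main results, which are exact
statements about the leading-order thermal potential. In
sec.~\ref{sec_num} we apply them with running couplings and estimate the
remaining corrections. Sec.~\ref{sec_concl} gives our conclusions. All
numbers were evaluated by hand from the formulas given; no bounce was
computed numerically.

\section{The Model \label{sec_model}}

We use the model and largely the notation of ref.~\cite{AK}, with a
symmetry $S\to-S$,
\be
V=-\mu^2H^\dagger H+\lambda(H^\dagger H)^2
+\frac{a_2}{2}H^\dagger H\,S^2+\frac{b_2}{2}S^2+\frac{b_4}{4}S^4 ,
\ee
and $a_2,b_4>0$, $b_2<0$. A very small breaking of the symmetry is added
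in sec.~\ref{sec_probes}. For background fields $H^\dagger H=v^2/2$ and
$S=x$, the leading-order thermal potential is
\be
\label{pot}
V(v,x,T)=\frac12(cT^2-\mu^2)v^2+\frac{\lambda}{4}v^4+\frac{a_2}{4}v^2x^2
+\frac12\lp b_2+\frac{a_2}{6}T^2\rp x^2+\frac{b_4}{4}x^4 ,
\ee
\be
c=\frac{3g^2+g'^2}{16}+\frac{\lambda}{2}+\frac{y_t^2}{4}.
\ee
We dropped $a_2/24$ against $c$, and $b_4/4$ against $a_2/6$. Both are
relative corrections of order $a_2$ in the regime of interest. This
potential is gauge independent, and its phase structure is well
known~\cite{EKR,GG,KRS}.

We trade $b_4$ and $b_2$ for
\be
\zeta=\frac{a_2^2}{4b_4},\qquad
\mu_h^2=-\mu^2-\frac{a_2b_2}{2b_4},
\ee
where $\mu_h^2$ is the squared Higgs mass in the electroweak symmetric
phase at $T=0$. We also define
\be
D_h=\mu^2-cT^2,\qquad D_s=\mu^2+\mu_h^2-\frac{\zeta}{3}T^2,\qquad
\gamma=c-\frac{\zeta}{3}.
\ee
The broken phase lies at $v^2=D_h/\lambda$, $x=0$, and has
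$V=-D_h^2/4\lambda$. The symmetric phase lies at $v=0$,
$x^2=w^2\equiv2D_s/a_2$, and has $V=-D_s^2/4\zeta$. The Higgs and
singlet masses in the symmetric phase are
\be
\label{masses}
m^2=D_s-D_h=\mu_h^2+\gamma T^2,\qquad
M^2=2b_4w^2=\frac{a_2D_s}{\zeta}.
\ee
In today's vacuum, with $\bar v=246\GeV$, the singlet mass is
\be
m_s^2=\frac{a_2}{2}\lp\bar v^2-\frac{\mu^2+\mu_h^2}{\zeta}\rp .
\ee
Throughout we assume
\be
\label{window}
\lambda<\zeta<3c ,
\ee
so that in particular $\gamma>0$.

The limit we study is $a_2\to0$ at fixed $\zeta$. It leaves the free
energies of both phases unchanged. It is also radiatively stable, since
the Higgs loop changes $b_4$ only by the relative amount
$8\zeta/16\pi^2$ per $e$-fold of scale. Near the symmetric phase, with
$S=w+s$, the terms containing the singlet reduce at $T=0$ to
\be
\label{local}
\frac12M^2s^2+\sqrt{2\zeta}\,M\,s\,H^\dagger H ,
\ee
up to corrections of relative order $s/w$. If $|\mu_h|\lesssim M$, the
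electroweak scale has thus disappeared from the neighbourhood of the
false vacuum. Nucleation is governed by $M\propto\sqrt{a_2}$, while the
released energy is still set by the electroweak scale.

\section{Low Energy Probes of the Model \label{sec_probes}}

The singlet has no vacuum expectation value today and does not mix with
the Higgs. Unlike in ref.~\cite{AK}, this follows from a symmetry.
Corrections to the Higgs couplings arise at one loop and are of order
$a_2^2/16\pi^2$ or smaller, which is below $10^{-9}$ in our examples.
Electroweak precision observables are affected even less.

The most sensitive probe is the decay of the Higgs into two singlets.
For $m_s\ll m_h$ and a total width of $4.1$ MeV,
\be
\label{BR}
\Gamma(h\to ss)=\frac{a_2^2\bar v^2}{32\pi m_h},\qquad
\mathrm{BR}(h\to ss)\simeq1.2\times10^3\,a_2^2 .
\ee
The singlets leave the detector. The projected 95\% CL limits on an
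invisible branching ratio are $5.2\times10^{-4}$ at FCC-ee~\cite{FCCee}
and $2.4\times10^{-4}$ for the full FCC program including the 100 TeV
stage~\cite{deBlas}. These searches therefore lose sensitivity below
\be
\label{reach}
a_2\simeq4.5\times10^{-4}.
\ee

The rest of this section consists of order-of-magnitude estimates for
the examples of sec.~\ref{sec_num}, which have $m_s=0.9-2.2\GeV$. A
stable singlet of this kind would overclose the Universe, so we add a
soft term $b_1S$. It induces a mixing angle
\be
|\theta|\simeq\frac{a_2\bar v\,|b_1|}{m_s^2m_h^2}.
\ee
The singlet width is $\theta^2$ times roughly
$(10^{-7}-10^{-6})\GeV$~\cite{Winkler}. We choose a lifetime of 1 ms,
which corresponds to $|\theta|$ of a few times $10^{-8}$ and
$|b_1|\sim0.1\GeV^3$. The relic singlets have a number-to-entropy ratio
of at most $4\times10^{-3}$. They decay at $T\approx30$ MeV, before they
dominate the energy density and well before nucleosynthesis.

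Single production of the singlet is then suppressed by
$\theta^2<10^{-14}$, and its decay length is $c\tau=300$ km. Among
$3\times10^{10}$ Higgs decays, the number of singlets that decay within
10 m is about 3, 0.6 and 0.03 in our three examples, before any trigger
or selection efficiency.

The term $b_1S$ also removes the domain walls between $x=\pm w$, which
could otherwise seed the transition~\cite{BM}. The bias
$2|b_1|w\sim10^3\GeV^4$ is far larger than the product of wall tension
and Hubble rate, $Mw^2H\lesssim10^{-5}\GeV^4$. In the surviving domain
the singlet is displaced by only about $10^{-5}w$. This shifts $\mu_h^2$
by a fraction of a $\mathrm{GeV}^2$, which we absorb into its
definition. Otherwise $b_1$ can be neglected in what follows.

\section{The Phase Transition at Leading Order \label{sec_PT}}

In this section the potential is eq.~(\ref{pot}), with constant
couplings that obey eq.~(\ref{window}).

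Consider first the sequence of phases for $\mu_h^2=-\gamma T_0^2\leq0$,
with $T_0$ below $T_h=\mu/\sqrt c$. At $T_h$ one has $D_h=0$ and
$D_s=m^2>0$, so the singlet condenses before the Higgs can. The phase
$(0,w)$ then remains a local minimum down to $T_0$. As a function of
$(v^2,x^2)$, the potential is quadratic with an indefinite Hessian,
because $\zeta>\lambda$. All its minima therefore lie on the axes. The
combination $D_h/\sqrt\lambda-D_s/\sqrt\zeta$ is linear in $T^2$,
negative at $T_h$ and positive at $T_0$. There is hence one critical
temperature $T_c$ between them, below which the broken phase is the
global minimum. None of this depends on $a_2$.

The tunnel action $S_3$ does depend on $a_2$. For a configuration that
approaches the symmetric phase at infinity, let $K$ be its gradient
energy and $-P$ its potential energy relative to that phase. Stretching
it by a factor $R$ gives the energy $RK-R^3P$. The least action of a
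bounce is the infimum, over configurations with $P>0$, of the maximum of
this expression over $R$,
\be
\label{var}
S_3=\frac{2}{3\sqrt3}\,\inf_{P>0}\frac{K^{3/2}}{P^{1/2}} .
\ee
This is the theorem of Coleman, Glaser and Martin~\cite{CGM}, extended
to several fields by Brezis and Lieb~\cite{BL}. As in ref.~\cite{AK}, we
define the nucleation temperature $T_n$ by $S_3/T=S_n\approx140$, and
\be
\frac{\beta}{H}=T\frac{d}{dT}\frac{S_3}{T},\qquad
\alpha=\frac{30\,\epsilon}{\pi^2g_*T^4},
\ee
both at $T_n$, with $\epsilon$ the released energy density.

We measure lengths in units of $1/m$ and substitute
\be
v=m\,\phi,\qquad x^2=w^2(1-a_2z\,U),\qquad z\equiv\frac{m^2}{M^2}.
\ee
Using $a_2^2w^2=2\zeta M^2$, one finds without approximation
\bea
\label{KP}
K&=&m\int d^3r\left[\frac12(\nabla\phi)^2
+\frac{\zeta z}{4}\,\frac{(\nabla U)^2}{1-a_2zU}\right],\qquad
P=-m\int d^3r\,W,\\
\label{W}
W&=&\frac12\phi^2+\frac{\lambda}{4}\phi^4-\frac{\zeta}{2}U\phi^2
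+\frac{\zeta}{4}U^2 .
\eea
Replacing $U$ by $\max(U,0)$ cannot increase $K$ or decrease $P$. We may
therefore take $0\leq U\leq1/(a_2z)$. It follows that
\be
\label{Phi}
S_3=m\,\Phi(z,a_2).
\ee
The function $\Phi$ is non-decreasing in both arguments, since raising
either one increases $K$, leaves $W$ unchanged and shrinks the set of
allowed configurations.

Our first result is a pair of bounds on this action, derived in
appendix~\ref{app_bounds}. The lower bound is
\be
\label{lower}
S_3\geq S_-\equiv\lp S_h^{2/3}+S_s^{2/3}\rp^{3/2},\qquad
S_h=\frac{18.89\,m}{\zeta-\lambda},\qquad
S_s=\frac{F(\zeta/\lambda)\,m^4}{2\zeta M^3},
\ee
with $F$ given in eq.~(\ref{F}). The upper bound is
\be
\label{upper}
S_3\leq S_+\equiv\frac{23.7\,m}{\eta}
\lp1+\frac{B\zeta}{\eta}\,\frac{z}{1-8.5\,a_2z/\eta}\rp^{3/2}.
\ee
It holds whenever $\eta>8.5\,a_2z$, for either of the choices
\be
\label{choices}
(\eta,B)=(\zeta-\lambda,\;3)\qquad\textrm{or}\qquad
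(\eta,B)=(0.914\,\zeta-\lambda,\;1.27).
\ee
Neither bound assumes anything about the tunneling path. The upper bound
shows that the transition takes place, and the lower bound shows that it
does not take place early.

Our second result concerns the limit $a_2\to0$. Set
\be
\label{family}
M_0^2=\frac{a_2\mu^2}{\zeta},\qquad \mu_h^2=-\nu M_0^2 ,
\ee
with fixed $\nu\geq0$. If $\nu=0$, assume also that
$23.7\sqrt\gamma<(\zeta-\lambda)S_n$.

\emph{As $a_2\to0$, the action $S_3/T$ converges to a continuous,
strictly increasing function of $T/M_0$ that passes through $S_n$. Hence
$T_n/M_0$ tends to a positive constant, and}
\be
\label{scaling}
T_n\propto a_2^{1/2},\qquad \alpha\propto a_2^{-2},\qquad
\mathrm{BR}(h\to ss)\propto a_2^2 .
\ee
\emph{The slope of the limiting function is finite and given by}
\be
\label{beta}
\frac{\beta}{H}=S_n\left[(1+3p)\frac{\gamma T_n^2}{m^2}-1\right],\qquad
\lp\frac{S_s}{S_3}\rp^{2/3}\leq p\leq1-\lp\frac{S_h}{S_3}\rp^{2/3}.
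\ee
\emph{In particular, $0<\beta/H<3S_n$ for $\nu=0$.}

To prove this, note that $\Phi(z,a_2)\geq\Phi(z,0)$, and that $K$
converges as $a_2\to0$ for every bounded configuration. Bounded
configurations suffice to approach the infimum in eq.~(\ref{var}), so
$\Phi(z,a_2)\to\Phi(z,0)$. At $a_2=0$ the gradient energy is affine in
$z$. Thus $L(z)=\Phi(z,0)^{2/3}$ is an infimum of affine functions, and
it is finite by eq.~(\ref{upper}). It is therefore concave, and
continuous for $z>0$. By monotonicity the convergence is then locally
uniform in $z$.

Eq.~(\ref{lower}) has the form $L(z)\geq L_h+L_sz$, with
$L_h=(S_h/m)^{2/3}$ and $L_sz=(S_s/m)^{2/3}$. A concave function that
stays above this line for all $z\geq0$ has $L'\geq L_s$. Concavity also
gives $zL'\leq L(z)-L(0)\leq L(z)-L_h$. These are the stated bounds on
$p\equiv zL'/L$. They hold for both one-sided derivatives.

Now fix $t=T/M_0$. Eq.~(\ref{masses}) gives $M^2=M_0^2[1+O(a_2)]$, so
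\be
\label{limit}
\frac{S_3}{T}\;\to\;\frac{\sqrt z}{t}\,L(z)^{3/2},\qquad
z=\gamma t^2-\nu .
\ee
The right side is strictly increasing in $t$ and unbounded. As $z\to0$
it tends to zero if $\nu>0$, and to at most
$23.7\sqrt\gamma/(\zeta-\lambda)<S_n$ if $\nu=0$. It therefore crosses
$S_n$ exactly once. There is no earlier crossing at finite $a_2$ either,
because $m/T$ and $z$, and hence $S_3/T$, are non-decreasing in $T$ all
the way up to $T_c$. Differentiating eq.~(\ref{limit}) gives
eq.~(\ref{beta}). Finally, $\epsilon$ tends to the constant
$\mu^4(1/\lambda-1/\zeta)/4$, which gives the scaling of $\alpha$ and
completes the proof.

Our third result is a converse. \emph{For either sign of $\mu_h^2$, a
transition from $(0,w)$ to the broken phase obeys}
\be
\label{converse}
a_2\;\geq\;\sqrt{\zeta\lambda}\;\frac{T_n^2}{\mu^2}
\lp\frac{F(\zeta/\lambda)\,\gamma^2}{2\zeta S_n}\rp^{2/3}
\lp1+\frac{\beta}{S_nH}\rp^{-4/3}.
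\ee
Indeed, $z$ increases with $T$, so eq.~(\ref{Phi}) implies
$\beta/H\geq S_n(\gamma T_n^2/m^2-1)$. Eq.~(\ref{lower}) implies
$S_nT_n\geq Fm^4/(2\zeta M^3)$. Eliminating $m$ gives
\be
M^3\geq\frac{F\gamma^2T_n^3}{2\zeta S_n}
\lp1+\frac{\beta}{S_nH}\rp^{-2}.
\ee
The broken phase has to be the deeper one, so
$D_s\leq\sqrt{\zeta/\lambda}\,\mu^2$. With $a_2=\zeta M^2/D_s$,
eq.~(\ref{converse}) follows.

At fixed $\zeta$ there are thus two ways to make $a_2$ small. If $T_n$
is kept fixed, $\beta/H$ diverges at least as fast as $a_2^{-3/4}$. This
is the trend that ref.~\cite{HW} found numerically for a linear portal.
If $\beta/H$ is kept bounded, $T_n$ has to fall at least as fast as
$\sqrt{a_2}$. The family~(\ref{family}) attains this optimal scaling.

\section{A Numerical Example \label{sec_num}}

For $a_2$ below the value in eq.~(\ref{reach}), nucleation occurs at GeV
temperatures. The running of the couplings is then important: $\lambda$
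is about twice as large as at the weak scale. We evaluate all couplings
at $Q=\pi e^{-\gamma_E}T\simeq1.76\,T$, where the one-loop top
contribution to the $v^4$ term vanishes. We choose
\be
\zeta(Q_0)=0.8,\qquad Q_0=173\GeV,
\ee
and quote $a_2$ at $Q_0$. The resulting couplings are listed in
appendix~\ref{app_run}.

The singlet condenses at $T\approx180\GeV$, above the SM crossover at
$160\GeV$~\cite{DR}, and $T_c\approx140\GeV$. The energy of the false
vacuum and the corresponding Hubble rate are
\be
\epsilon\simeq\frac{m_h^2\bar v^2}{8}-\frac{\mu^4}{4\zeta}
\simeq0.95\times10^8\GeV^4,\qquad H\simeq2.3\times10^{-15}\GeV .
\ee
Since $4\ln(T/H)=135-139$ for $T=1-3\GeV$, the criterion
$S_n\approx140$ remains appropriate during vacuum domination.

\begin{table}[t]
\begin{tabular}{|c||c|c||c|c|c|c|}
\hline
 & $a_2$ & $\mu_h^2/\mathrm{GeV}^2$ & $T=1\GeV$ & $1.5\GeV$ & $2\GeV$ &
 $3\GeV$\\
\hline\hline
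A & $2\times10^{-4}$ & $-0.10$ & $69-104$ & $86-135$ & $107-178$ &
 $162-298$\\
\hline
B & $1\times10^{-4}$ & $-0.22$ & $67-102$ & $125-200$ & $188-321$ &
 $>340$\\
\hline
C & $3\times10^{-5}$ & $-0.34$ & $72-107$ & $350-570$ & $>700$ &
 $>1500$\\
\hline
\end{tabular}
\caption{Three parameter sets and the bounds $S_-/T$ and $S_+/T$ on
their tunnel action. The upper bound uses the second choice in
eq.~(\ref{choices}). \label{tab_action}}
\end{table}

Table~\ref{tab_action} shows the bounds for three parameter sets. The
lower bound keeps rising at higher temperatures. For set A it exceeds
230 at $4\GeV$ and 650 at $8\GeV$, and it is larger for the other two.
Above $16\GeV$, $S_s/T$ alone exceeds 140 even for the least favourable
values reached below $T_c$, namely $\zeta\leq0.81$, $\gamma\geq0.08$,
$F\geq31$ and $M^2\leq2.2\GeV^2$. The table therefore brackets $T_n$.

Nucleation does not by itself imply completion in a vacuum-dominated
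Universe~\cite{ELN}, so we check this separately. In all three cases
$S_3/T\leq107$ at $T=1\GeV$, and $S_+/T$ is still falling there. The
rate per volume $\Gamma\simeq T^4e^{-S_3/T}$ then exceeds $10^{11}H^4$.
For relativistic walls, the fraction of false vacuum left after a
further time $\delta t\ll1/H$ is at most
$\exp(-\pi\Gamma\,\delta t^4/3)$. This is negligible already for
$\delta t=0.01/H$. The obstruction of ref.~\cite{ELN} is absent because
no barrier survives at $T=0$. The transition also ends well above the
QCD transition, which lies near $0.1\GeV$ for six massless
quarks~\cite{ISS}.

Eq.~(\ref{beta}) remains an upper bound on $\beta/H$ when the couplings
run, up to the $O(a_2)$ corrections dropped there. With increasing $T$,
the couplings $\lambda$ and $\gamma$ decrease while $\zeta$ and $M_0$
increase. Each of these changes lowers the action. For $\lambda$,
$\gamma$ and $M_0$ this follows from eqs.~(\ref{W}) and (\ref{Phi}). For
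$\zeta$ it follows from eq.~(\ref{local}), since $s\leq0$ in the bubble.
Table~\ref{tab_chara} gives the bound for the least favourable $T_n$ in
each bracket. It also gives an estimate of $\beta/H$, taken from the
slopes of $S_\pm/T$ where they cross 140.

\begin{table}[t]
\begin{tabular}{|c||c|c||c|c|c|c|}
\hline
 & $m_s/\mathrm{GeV}$ & BR$(h\to ss)$ & $T_n/\mathrm{GeV}$ & $\alpha$ &
 $\beta/H$ (bound) & $\beta/H$ (estimate)\\
\hline\hline
A & 2.2 & $5\times10^{-5}$ & $1.5-3$ & $>3\times10^4$ & $<350$ & 130\\
\hline
B & 1.6 & $1\times10^{-5}$ & $1-2$ & $>1\times10^5$ & $<700$ & 220\\
\hline
C & 0.9 & $1\times10^{-6}$ & $1-1.5$ & $>5\times10^5$ & $<1600$ & 700\\
\hline
\end{tabular}
\caption{Collider and phase transition characteristics of the sets in
table~\ref{tab_action}. \label{tab_chara}}
\end{table}

We next consider corrections to the potential~(\ref{pot}). The critical
bubble has $v$ of a few times $T$, so the most obvious one is the rest
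of the top loop. That loop contributes
$-6T\sum_n\int d^3k\,(2\pi)^{-3}\ln(\omega_n^2+k^2+m_t^2)$, whose third
derivative with respect to $m_t^2$ is negative. The full expression
therefore lies below its expansion to order $m_t^4$, which is what we
kept. The cubic and Daisy terms of the gauge bosons, taken relative to
$v=0$, are negative as well. Including these terms increases $P$ for
every configuration. The upper bound $S_+$, and with it the completion
of the transition, is unaffected.

The lower bound does change, and here we only have an estimate. The top
loop drives the effective quartic coupling at large $v$ towards its
weak-scale value. Even weak-scale couplings gave $T_n<16\GeV$ above,
which means $\alpha>40$. We have not included scalar zero-mode loops,
derivative corrections or two-loop QCD effects, and we expect them to
change the action by some tens of percent. This would move the values of
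$a_2$ and $\mu_h^2$ that belong to a given $T_n$. It would not remove
the scaling regime, which rests only on eq.~(\ref{local}) and
dimensional analysis.

The bubble walls become ultrarelativistic. Friction from transition
radiation~\cite{BoMo} stops their acceleration long before they collide,
so the released energy goes into the plasma. The Universe reheats to
$T_r\simeq41\GeV$, and
\be
v/T_r\simeq6 .
\ee
Sphalerons are thus inactive afterwards. For $\alpha\gg1$, the
gravitational wave template of ref.~\cite{LISA} gives at this
temperature
\be
h^2\Omega(f)\simeq8\times10^{-7}\lp\frac{H}{\beta}\rp^2
\left[\frac{2}{(f/f_p)^{0.6}+(f_p/f)^{0.6}}\right]^4,\qquad
f_p\simeq7\times10^{-7}\,\frac{\beta}{H}\;\mathrm{Hz}.
\ee
With the estimates in table~\ref{tab_chara}, the peak amplitudes are
about $5\times10^{-11}$, $2\times10^{-11}$ and $2\times10^{-12}$, at
frequencies between $0.1$ and $0.5$ mHz. At 3 mHz the result hardly
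depends on the duration: $h^2\Omega=(1-3)\times10^{-13}$ for all
$\beta/H$ between 50 and 1600. The late singlet decays reduce these
numbers by up to a factor of about two. The signal is of the order of
the power-law sensitivity of LISA, and its detection would depend on the
astrophysical foregrounds. With its estimated duration, set A also meets
the criterion used in ref.~\cite{AK} for the Big Bang Observer,
$\alpha\gtrsim0.1$ and $\beta/H\lesssim200$.

\section{Discussion \label{sec_concl}}

Ref.~\cite{AK} showed that a very strong electroweak phase transition
can escape the LHC. We have found that, in the same model, a much
stronger transition can also escape the projected searches at a Higgs
factory and a 100 TeV collider. The singlet is hidden because all its
couplings are small. Our results are the following.

\begin{itemize}
\item
For the leading-order potential, the two-field tunnel action lies
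between the explicit bounds~(\ref{lower}) and~(\ref{upper}). They differ
by less than a factor of two in the examples.

\item
At fixed SM couplings, a strong transition with bounded $\beta/H$ exists
for arbitrarily small $a_2$. It has $T_n\propto\sqrt{a_2}$, and
eq.~(\ref{converse}) shows that this scaling cannot be improved at fixed
$\zeta$.

\item
With running couplings, transitions with $\alpha>10^4$ complete for
Higgs branching ratios that are 5 to 200 times smaller than the best
projected sensitivity.
\end{itemize}

There is no conflict with ref.~\cite{KRS}, whose bound
$a_2>2m_s^2/\bar v^2$ our examples satisfy. The new point is that the
region below the masses studied there contains slow, vacuum-dominated
transitions, where the results of refs.~\cite{HW,ELN} would suggest
none.

The construction has three limitations. First, $\mu_h^2$ has to be tuned
to a few times $10^{-5}\mu^2$ in the examples. This is much more severe
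than the percent-level tuning of ref.~\cite{AK}, although the mixing no
longer needs to be tuned. Second, the limit $a_2\to0$ at fixed $\beta/H$
cannot be followed indefinitely in the real world. The infrared growth
of $\lambda$ and $y_t$, and eventually QCD, end it when $T_n$ falls well
below a GeV. Smaller couplings then require faster transitions, as set C
begins to show. Third, we do not propose a mechanism for baryogenesis.
The condition $v/T>1$ is met, but the walls are too fast for the usual
diffusion mechanism.

\appendix

\section{Bounds on the Tunnel Action \label{app_bounds}}

We work with eqs.~(\ref{var}), (\ref{KP}) and (\ref{W}) and set $m=1$.

For the lower bound, $U\geq0$ implies $K\geq K_\phi+K_U$, where
$K_\phi=\frac12\int(\nabla\phi)^2$ and
$K_U=\frac14\zeta z\int(\nabla U)^2$. Dropping the upper limit on $U$
can only lower the infimum. Therefore
\be
\label{split}
S_3^{2/3}\geq\lp\frac{2}{3\sqrt3}\rp^{2/3}
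\left[\inf_{P>0}\frac{K_\phi}{P^{1/3}}
+\inf_{P>0}\frac{K_U}{P^{1/3}}\right].
\ee
In each term we minimize $W$ pointwise over the field that has no
gradient energy. This increases $P$ and leaves a one-field problem. (For
other bounds based on eq.~(\ref{var}), see refs.~\cite{ALP,ST}.)

In the first term the minimum is at $U=\phi^2$, where
$W=\frac12\phi^2-\frac14(\zeta-\lambda)\phi^4$. The bounce action of
this potential is $18.897/(\zeta-\lambda)$~\cite{BP}, which gives $S_h$.

In the second term, set $\sigma=\zeta U$ and $k=\zeta/\lambda>1$. With
$y_+=\max(y,0)$,
\be
\min_\phi W=\frac{1}{2\zeta}
\left[\frac12\sigma^2-\frac k2(\sigma-1)_+^2\right],\qquad
K_U=\frac{z}{2\zeta}\int\frac12(\nabla\sigma)^2 .
\ee
This gives $S_s=F(k)z^{3/2}/2\zeta$, where $F(k)$ is the bounce action
of a canonical field with the potential in square brackets. That
potential is piecewise quadratic, so the bounce can be found by
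matching, as in ref.~\cite{Pastras}.

The least-action bounce is spherical and monotonically
decreasing~\cite{CGM}. Let $\sigma(R)=1$ and $\omega=\sqrt{k-1}$. The
equation $\nabla^2\sigma=\sigma-k(\sigma-1)_+$ is solved by
\be
\sigma=\frac{k}{\omega^2}-\frac{R\sin\omega r}{\omega^2\,r\sin\omega R}
\quad(r<R),\qquad
\sigma=\frac Rr\,e^{R-r}\quad(r>R).
\ee
Monotonic decrease requires $\pi<\omega R<3\pi/2$, and continuity of
$\sigma'$ requires
\be
\label{match}
\cot\omega R=\omega+\frac{k}{\omega R}.
\ee
The function $\cot y-k/y$ goes from $+\infty$ to a negative value on
this interval. Wherever it equals $\omega$, its derivative is
$-1-(\omega+k/y)^2+k/y^2<0$. The root is hence unique.

Multiplying the field equation by $\sigma$ and integrating shows that
the action equals $\frac k2\int(\sigma-1)_+$. Integrating the field
equation over the ball $r<R$ gives
$4\pi R(1+R)=\omega^2\int(\sigma-1)_+-4\pi R^3/3$. Together these yield
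\be
\label{F}
F(k)=\frac{2\pi k}{k-1}\lp R+R^2+\frac{R^3}{3}\rp ,
\ee
with $R$ determined by eq.~(\ref{match}). This proves eq.~(\ref{lower}).
The function $F$ decreases with $k$, because the potential does.

For the upper bound we insert the configuration
\be
\phi^2=2\sqrt2\,Ye^{-r^2},\qquad
U=2\sqrt2\,\xi\kappa^{3/4}\,Ye^{-\kappa r^2},\qquad 0<\xi,\kappa\leq1 .
\ee
With $N=(2\pi)^{3/2}$ and $J=[2\sqrt\kappa/(1+\kappa)]^{3/2}$, the
integrals are
\bea
&\int\phi^2=NY,\qquad \int(\nabla\phi)^2=\frac32NY,\qquad
\int\phi^4=NY^2,&\nonumber\\
&\int U^2=\xi^2NY^2,\qquad \int(\nabla U)^2=3\kappa\xi^2NY^2,\qquad
\int U\phi^2=\xi JNY^2.&
\eea
Define $\eta=(2\xi J-\xi^2)\zeta-\lambda$ and choose $Y=3/\eta$. Then
$U\leq6\sqrt2/\eta<8.5/\eta$, and
\be
P=N\lp\frac{\eta Y^2}{4}-\frac Y2\rp=\frac{3N}{4\eta},\qquad
K\leq\frac{9N}{4\eta}\lp1+\frac{3\kappa\xi^2\zeta}{\eta}\,
\frac{z}{1-8.5\,a_2z/\eta}\rp .
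\ee
Eq.~(\ref{var}) now gives eq.~(\ref{upper}), with the prefactor
$3N/2<23.7$ and $B=3\kappa\xi^2$. The two cases in eq.~(\ref{choices})
are $\xi=\kappa=1$ and $\xi=\kappa=3/4$. In the second case the
constants were rounded so as to weaken the bound.

\section{Running Couplings \label{app_run}}

All SM particles are light in the symmetric phase, so no thresholds are
crossed. With a dot denoting $16\pi^2\,d/d\ln Q$, the one-loop equations
at leading order in $a_2$ are
\bea
&\dot{(g_s^2)}=-14g_s^4,\qquad \dot{(g^2)}=-\frac{19}{3}g^4,\qquad
\dot{(g'^2)}=\frac{41}{3}g'^4,&\\
&\dot{(y_t^2)}=y_t^2\lp9y_t^2-16g_s^2-\frac92g^2-\frac{17}{6}g'^2\rp,&\\
&\dot\lambda=24\lambda^2+12\lambda y_t^2-6y_t^4-\lambda(9g^2+3g'^2)
+\frac38\left[2g^4+(g^2+g'^2)^2\right],&\\
&\dot a_2/a_2=\dot{(\mu^2)}/\mu^2=G,\qquad \dot b_4=2a_2^2,&
\eea
where $G=12\lambda+6y_t^2-\frac92g^2-\frac32g'^2$. They imply
\be
\dot\zeta/\zeta=2G-8\zeta,\qquad \dot{(M_0^2)}/M_0^2=8\zeta .
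\ee
The parameter $\mu_h^2$ matters only for $T\lesssim3\GeV$. It changes by
at most a few percent of $M_0^2$ per $e$-fold, and we treat it as
constant.

At $Q_0=173\GeV$ we take $\lambda=0.126$, $y_t=0.937$, $g_s=1.167$,
$g=0.648$, $g'=0.358$ and $\mu^2=8650\GeV^2$~\cite{Buttazzo}.
Table~\ref{tab_run} follows from the trapezoidal rule with steps of
$1/2$ in $\ln Q$. For $T\leq8\GeV$, $M$ equals $M_0$ to better than one
percent. Three digits are shown so that table~\ref{tab_action} can be
reproduced; they do not indicate the physical accuracy.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$T/\mathrm{GeV}$ & $g_s^2$ & $y_t^2$ & $\lambda$ & $\zeta$ & $\gamma$ &
$M_0^2/(a_2(Q_0)\,\mathrm{GeV}^2)$ & $F(\zeta/\lambda)$\\
\hline\hline
98 & 1.36 & 0.88 & 0.126 & 0.800 & 0.103 & 10800 & 34\\ \hline
8 & 1.95 & 1.19 & 0.192 & 0.733 & 0.239 & 9810 & 80\\ \hline
4 & 2.22 & 1.32 & 0.218 & 0.701 & 0.297 & 9560 & 114\\ \hline
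3 & 2.35 & 1.39 & 0.231 & 0.687 & 0.325 & 9470 & 136\\ \hline
2 & 2.57 & 1.50 & 0.250 & 0.664 & 0.370 & 9340 & 181\\ \hline
1.5 & 2.75 & 1.58 & 0.266 & 0.646 & 0.405 & 9250 & 231\\ \hline
1 & 3.05 & 1.73 & 0.292 & 0.618 & 0.464 & 9130 & 357\\ \hline
\end{tabular}
\caption{Couplings at $Q=1.76\,T$ for $\zeta(Q_0)=0.8$. \label{tab_run}}
\end{table}

\end{document}
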